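\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amscd,amsthm}
\usepackage[english]{babel}
\usepackage[colorlinks, linktocpage, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Free}{F_{\Sigma,n}\langle X\rangle}

\title{Gaussian means and Cayley Hamilton algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We give a short proof of Procesi's theorem that an $n$--Cayley--Hamilton algebra over $\Q$ is the algebra of $PGL(n)$ invariants in a ring of $n\times n$ matrices. The proof needs only Cramer's rule and the cycle decomposition of permutations. The fundamental theorems on matrix invariants are not used; they come out as a special case. Two small examples show that both halves of the theorem fail in positive characteristic.
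\end{abstract}
\tableofcontents

\section*{Foreword}
An algebra of $n\times n$ matrices over a commutative ring, if it contains the coefficients of the characteristic polynomials of its elements, satisfies the Cayley--Hamilton identity. Procesi \cite{P87} proved a strong converse over $\Q$: an abstract $n$--Cayley--Hamilton algebra $R$ is mapped isomorphically, by its universal representation $i_R:R\to M_n(B)$, onto the $PGL(n)$ invariants of $M_n(B)$. This {\em Strong embedding Theorem} is the main theorem of \cite{P20b}, and Theorem \ref{main} below.

The proof to which \cite{P20b} refers, see \cite{P87} or \cite{AGPR} Theorem 14.2.1, rests on three substantial results. The first fundamental theorem of matrix invariants \cite{P76} and the second, due to Razmyslov \cite{Ra} and Procesi \cite{P76}, settle the case of a free algebra. They depend on Schur--Weyl duality and on the representation theory of the symmetric groups. The linear reductivity of $GL(n)$, through the Reynolds identities, then allows one to pass to a quotient. Derksen and Makam \cite{DM} have extended the embedding to wheeled PROPs, again with the tools of invariant theory. For the related theory of pseudocharacters there is also an approach through tensor categories \cite{IKO}.

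We use none of these results, and we work directly with $R$. Suppose for a moment that $R$ consists of matrices, and let $g,h$ be two matrices of variables. The Gaussian mean of a polynomial in the entries of the products $hrg$, $r\in R$, can be written by means of traces alone. So it defines a linear form $L$ which makes sense for an abstract $R$. The Cayley--Hamilton identity makes $L$ vanish on the relations needed to build a representation, and this leads to injectivity. An invariant, multiplied by a power of $\det(hg)$, has its mean in $i_R(R)$, and this gives surjectivity. In both cases one divides by the same positive integers, the means of the powers of $\det(hg)$.

The separate ingredients are classical. Formula \eqref{wick} is a case of Wick's formula \cite{Wi}. To clear denominators by a power of the determinant and then average is the idea of Cayley's $\Omega$--process, whose reading in terms of Gaussian integrals and Feynman diagrams has been stressed by Abdesselam. The minors of \S\ref{smin} imitate the relations among vectors and covectors \cite{We}. The device of detecting $r$ by $\tr(rx)$, with $x$ a new variable, is Procesi's \cite{P76}, \cite{P87}. What appears to be new is the use of the mean on an abstract algebra, Lemma \ref{minors} and Proposition \ref{pseudo}, in place of the second fundamental theorem and the Reynolds operator.

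In \S\ref{sone} we fix the language and recall two standard formulas. The proof occupies \S\ref{stwo}. In \S\ref{sthree} we show that, without the hypothesis on $\Q$, the map $i_R$ need be neither injective nor surjective, which answers the question raised after the theorem in \cite{P20b}.

\section{Representations and traces}\label{sone}
\subsection{The universal representation}\label{suni}
Algebras are associative with 1, over a commutative ring $F$, and $n\geq1$ is fixed. An {\em $n$--Cayley--Hamilton algebra}, or $n$--CH algebra, is an algebra $R$ with a {\em norm} $N$, a multiplicative polynomial law of degree $n$ with values in a commutative ring of scalars, such that after any base change each element $r$ is a root of $\chi_r(\lambda):=N(\lambda-r)$. Write $N(1+\lambda r)=\sum_k\sigma_k(r)\lambda^k$. As in \cite{P20b} we regard $R$ as a {\em $\Sigma$--algebra}: the $\sigma_k$ are operations on $R$ with central values, and {\em morphisms} must commute with them. For $C$ commutative, $M_n(C)$ carries the determinant as its norm.

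Let $\Free$ be the free $n$--CH algebra on a set $X$, and $A_{X,n}$ the polynomial ring over $F$ in the entries of generic $n\times n$ matrices indexed by $X$. Sending each generator to its generic matrix defines a morphism $i:\Free\to M_n(A_{X,n})$. Present $R$ as $\Free/I$ and let $J\subset A_{X,n}$ be the ideal generated by the entries of the matrices in $i(I)$. Then $i$ induces
\[
i_R:R\to M_n(B),\qquad B:=A_{X,n}/J,
\]
and the ring $B$ is generated by the entries of the matrices $i_R(r)$.

Every morphism $\rho:R\to M_n(C)$ is obtained from $i_R$ by a unique homomorphism $B\to C$. Indeed, specialize the generic matrices to the images under $\rho$ of the generators. The two resulting morphisms $\Free\to M_n(C)$ agree on $X$, so they are equal and $J$ goes to $0$.

In particular, if $C$ is a commutative $B$--algebra and $g\in GL(n,C)$, there is a homomorphism $\eta_g:B\to C$ with $\eta_g(i_R(r))=g^{-1}i_R(r)g$. Here and later, maps are applied to matrices entry by entry. The algebra of {\em invariants} is
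\begin{equation}\label{inv}
M_n(B)^{PGL(n)}=\{f\in M_n(B)\mid \eta_g(f)=g^{-1}fg\ \text{ for all } C,\ g\}.
\end{equation}
It contains $i_R(R)$ by construction.

\subsection{Traces}
Let $A$ be a commutative $\Q$--algebra and $R$ an $A$--algebra. A {\em trace} is an $A$--linear map $t:R\to A$ with $t(rr')=t(r'r)$. For a permutation $\pi\in\mathfrak S_m$ let $t_\pi(r_1,\dots,r_m)$ be the product, over the cycles $(p_1\,p_2\dots p_k)$ of $\pi$, of the elements $t(r_{p_1}r_{p_2}\cdots r_{p_k})$. The {\em Frobenius form}
\[
\Phi_m:=\sum_{\pi\in\mathfrak S_m}\sgn(\pi)\,t_\pi,\qquad \Phi_0:=1,
\]
is symmetric and multilinear. A permutation of $m+1$ letters arises from one of $m$ letters by adding the last letter either as a fixed point or just after one of the others in its cycle. Hence
\begin{equation}\label{rec}
\Phi_{m+1}(r_1,\dots,r_m,r)=t(r)\Phi_m(r_1,\dots,r_m)-\sum_{q=1}^m\Phi_m(r_1,\dots,r_qr,\dots,r_m).
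\end{equation}
If instead we sort the permutations by the cycle of the last letter, we get
\begin{equation}\label{psi}
\begin{gathered}
\Phi_{m+1}(r_1,\dots,r_m,r)=t\big(\Psi_m(r_1,\dots,r_m)\,r\big),\\
\Psi_m(r_1,\dots,r_m):=\sum(-1)^k\,\Phi_{m-k}(r_q: q\neq p_1,\dots,p_k)\,r_{p_1}\cdots r_{p_k},
\end{gathered}
\end{equation}
where the sum is over all sequences $p_1,\dots,p_k$ of $k\geq0$ distinct indices.

\begin{definition}
A trace $t$ is a {\em pseudocharacter} of degree $n$ if $t(1)=n$ and $\Phi_{n+1}=0$. A {\em realization} of $t$ is an $A$--algebra homomorphism $\rho:R\to M_n(C)$, with $C$ a commutative $A$--algebra, such that $\tr\rho(r)=t(r)$ in $C$ for all $r$.
\end{definition}

Now let $R$ be an $n$--CH algebra over $F\supset\Q$, and $A$ the central subalgebra generated by the values of the $\sigma_k$. Then $t:=\sigma_1$ is a trace, $t(1)=n$, and Newton's formulas hold:
\begin{equation}\label{newton}
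(m+1)\sigma_{m+1}(r)=\sum_{k=0}^m(-1)^k\sigma_{m-k}(r)\,t(r^{k+1}).
\end{equation}
These facts are among the axioms of an $n$--CH algebra in the language of $\Sigma$--algebras. If one starts from a norm, the equality $t(rr')=t(r'r)$ and Formula \eqref{newton} follow by applying $N$ to
\begin{align*}
(1+\lambda r)(1+\mu r')&=(1+\mu r')(1+\lambda r)\big(1+\lambda\mu(rr'-r'r)\big),&&\lambda^2=\mu^2=0,\\
1+(\lambda+\mu)r&=(1+\lambda r)\big(1+\mu r(1+\lambda r)^{-1}\big),&&\lambda^{m+1}=\mu^2=0.
\end{align*}
By \eqref{newton} the trace determines all the $\sigma_k$, so every realization of $t$ is a morphism. Conversely $i_R$ sends $A$ to scalar matrices, so $B$ is an $A$--algebra and $i_R$ is a realization.

\begin{lemma}\label{polar}
In an $n$--CH algebra over $F\supset\Q$ we have $\Psi_n=0$.
\end{lemma}
\begin{proof}
Put $\varphi_m:=\Phi_m(r,\dots,r)/m!$, so that $\Psi_m(r,\dots,r)=m!\sum_k(-1)^k\varphi_{m-k}r^k$. By \eqref{psi} the $\varphi_m$ obey the recursion \eqref{newton}. Thus $\varphi_m=\sigma_m(r)$ and $\Psi_n(r,\dots,r)=(-1)^nn!\,\chi_r(r)=0$. As $\Psi_n$ is symmetric and multilinear, it vanishes by polarization.
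\end{proof}

\section{The embedding Theorem}\label{stwo}
\subsection{The Gaussian mean}
Let $A$ be a commutative $\Q$--algebra and $t:R\to A$ any trace with $t(1)=n$. On $M_n(R)$ we have the trace $T(Y):=\sum_pt(Y_{pp})$. Let $S$ be the symmetric algebra of the $A$--module $M_n(R)$, and $[Y]\in S$ the element of degree one given by $Y$. With $e_{pq}$ the matrix units, set
\[
\widehat r:=\big([re_{pq}]\big)_{p,q}\in M_n(S)\quad(r\in R),\qquad d:=\det\widehat1\in S.
\]

\begin{definition}
The {\em mean} is the $A$--linear map $L:S\to A$ given by
\[
L(1):=1,\qquad L([Y_1]\cdots[Y_m]):=\sum_{\pi\in\mathfrak S_m}T_\pi(Y_1,\dots,Y_m).
\]
\end{definition}
It is well defined, since the sum is symmetric and multilinear. Let $D_Y$ be the $A$--linear derivation of $S$ with $D_Y[Z]=[YZ]$. Adding a letter to a permutation, as a fixed point or just before another letter, we obtain
\begin{equation}\label{parts}
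L([Y]s)=T(Y)L(s)+L(D_Ys),\qquad s\in S.
\end{equation}

To explain the name, take two $n\times n$ matrices of variables $g,h$. For any commutative ring $C$ define a $C$--linear map $E:C[g,h]\to C$ by
\[
E\Big(\prod_{p,q}g_{pq}^{\alpha_{pq}}h_{qp}^{\beta_{pq}}\Big):=
\begin{cases}\alpha!:=\prod_{p,q}\alpha_{pq}!&\text{if }\alpha=\beta,\\0&\text{otherwise.}\end{cases}
\]
These are the moments of a complex Gaussian matrix $g$ and its adjoint $h$. If $\det(g)^k=\sum_\alpha b_\alpha g^\alpha$ with $b_\alpha\in\mathbb Z$, then
\begin{equation}\label{ck}
E(\det(hg)^k)=c_k:=\sum_\alpha\alpha!\,b_\alpha^2,\qquad\text{a positive integer.}
\end{equation}

\begin{lemma}\label{mean}
Let $\rho:R\to M_n(C)$ be a realization of $t$, and let $\theta:S\to C[g,h]$ be the $A$--algebra homomorphism defined by $\theta(\widehat r)=h\rho(r)g$. Then
\begin{enumerate}
\item $E(\theta(s))=L(s)$ in $C$, for all $s\in S$;
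\item $E(g\,\theta(M)\,h)\in\rho(R)$, for all $M\in M_n(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Stack the columns $g_1,\dots,g_n$ of $g$ into a column $v$ of length $n^2$, and join the rows $h_1,\dots,h_n$ of $h$ into a row $\ell$. Then $\theta[Y]=\ell\rho(Y)v$, where $\rho(Y)\in M_{n^2}(C)$ has blocks $\rho(Y_{pq})$ and trace $T(Y)$. By definition $E(\ell_{a_1}v_{b_1}\cdots\ell_{a_m}v_{b_m})$ is the number of $\pi\in\mathfrak S_m$ with $b_q=a_{\pi(q)}$ for all $q$. So, for $Z_1,\dots,Z_m\in M_{n^2}(C)$,
\begin{equation}\label{wick}
E\Big(\prod_{q=1}^m\ell Z_qv\Big)=\sum_\pi\sum_{a_1,\dots,a_m}\prod_q(Z_q)_{a_qa_{\pi(q)}}=\sum_\pi\tr_\pi(Z_1,\dots,Z_m).
\end{equation}
This gives 1).

For 2) we may assume $M=[Y_1]\cdots[Y_m]\,e_{pq}$. Given $y\in M_n(C)$ we have $\tr(ge_{pq}h\,y)=h_qyg_p=\ell Zv$, where $Z$ has the block $y$ in position $(q,p)$ and zero elsewhere. Apply \eqref{wick} to $\rho(Y_1),\dots,\rho(Y_m),Z$. The term of $\pi\in\mathfrak S_{m+1}$ is $\tr(\rho(U_\pi)Z)$, where $U_\pi\in M_n(R)$ is the product of the $Y$'s which follow $Z$ in its cycle, times the traces of the other cycles. The element $r:=\sum_\pi(U_\pi)_{pq}$ does not depend on $y$, and
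\[
\tr\big(E(g\,\theta(M)\,h)\,y\big)=\tr(\rho(r)y)\qquad\text{for all } y.
\]
Hence $E(g\,\theta(M)\,h)=\rho(r)$.
\end{proof}

\begin{corollary}\label{pos}
For every trace with $t(1)=n$ we have $L(d^k)=c_k$.
\end{corollary}
\begin{proof}
To compute $L(d^k)$ one needs only the multiplication of matrix units and the values $T(e_{pp})=n$, $T(e_{pq})=0$ for $p\neq q$. So it is an integer independent of $R$. Take $R=M_n(\Q)$ with its usual trace and $\rho$ the identity. Since $\theta(d)=\det(hg)$, Lemma \ref{mean} 1) and \eqref{ck} give the claim.
\end{proof}

\subsection{Minors and pseudocharacters}\label{smin}
Let $u_1,\dots,u_m$ be columns and $w_1,\dots,w_m$ rows, all of length $n$ with entries in $R$. Thus $u_pw_q\in M_n(R)$, $w_qu_p\in R$ and $T(u_pw_q)=t(w_qu_p)$. Define elements of $S$ by
\begin{align*}
\Delta_m(u;w)&:=\det\big([u_pw_q]\big)_{p,q=1}^m,\\
\Gamma(r;u;w)&:=t(r)\Delta_n(u;w)-\sum_{p=1}^n\Delta_n(u_1,\dots,u_pr,\dots,u_n;w),\qquad r\in R.
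\end{align*}
Let $W\subset S$ be the $A$--span of all the elements $\Delta_{n+1}(u;w)$ and $\Gamma(r;u;w)$.

\begin{lemma}\label{minors}
If $t$ is a pseudocharacter of degree $n$, then $L$ vanishes on the ideal $SW$.
\end{lemma}
\begin{proof}
By cyclic invariance of the trace, for $\tau,\pi\in\mathfrak S_m$,
\[
T_\pi(u_{\tau(1)}w_1,\dots,u_{\tau(m)}w_m)=t_\pi(w_1u_{\tau\pi(1)},\dots,w_mu_{\tau\pi(m)}).
\]
Multiply by $\sgn(\tau)$, sum over $\tau,\pi$, and put $\gamma=\tau\pi$. We get
\[
L(\Delta_m(u;w))=\sum_{\gamma\in\mathfrak S_m}\sgn(\gamma)\,\Phi_m(w_1u_{\gamma(1)},\dots,w_mu_{\gamma(m)}),
\]
and therefore, by \eqref{rec},
\[
L(\Gamma(r;u;w))=\sum_{\gamma\in\mathfrak S_n}\sgn(\gamma)\,\Phi_{n+1}(w_1u_{\gamma(1)},\dots,w_nu_{\gamma(n)},r).
\]
Since $\Phi_{n+1}=0$ we have $L(W)=0$.

Differentiating a determinant row by row, we see that $D_Y$ acts on $\Delta_m(u;w)$ as the sum over $p$ of the substitutions $u_p\mapsto Yu_p$. These commute with the substitutions $u_p\mapsto u_pr$, so $D_Y$ acts in the same way on $\Gamma(r;u;w)$. Thus $D_YW\subset W$. For $\omega\in W$, Formula \eqref{parts} reads
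\[
L([Y]s\,\omega)=T(Y)L(s\,\omega)+L\big((D_Ys)\,\omega\big)+L(s\,D_Y\omega).
\]
As $D_Y$ preserves degrees, $L(sW)=0$ follows by induction on the degree of $s$.
\end{proof}

The next statement is usually deduced from the embedding Theorem, cf. \cite{P20a}. For us it comes first.

\begin{proposition}\label{pseudo}
A pseudocharacter $t:R\to A$ of degree $n$ has a realization $\rho:R\to M_n(C)$ with $A\to C$ injective. One may take
\[
C:=(S/SW)[d^{-1}],\qquad\rho(r):=\widehat1^{\,-1}\,\widehat r.
\]
\end{proposition}
\begin{proof}
The map $\rho$ is $A$--linear and $\rho(1)=1$. Let $u_1,\dots,u_n$ and $w_1,\dots,w_n$ be the standard basis columns and rows, so that $([u_pw_q])=\widehat1$. Adding $u_{n+1}:=u_pr$ and $w_{n+1}:=r'w_q$ borders this matrix with the $p$--th row of $\widehat r$, the $q$--th column of $\widehat{r'}$, and the corner $(\widehat{rr'})_{pq}$. By Cramer's rule we have in $C$
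\begin{align*}
0&=\Delta_{n+1}(u;w)=d\,\big(\widehat{rr'}-\widehat r\;\widehat1^{\,-1}\,\widehat{r'}\big)_{pq},\\
0&=\Gamma(r;u_1,\dots,u_n;w_1,\dots,w_n)=d\,\big(t(r)-\tr(\widehat r\;\widehat1^{\,-1})\big).
\end{align*}
So $\rho(rr')=\rho(r)\rho(r')$ and $\tr\rho(r)=t(r)$.

If $a\in A$ vanishes in $C$, then $ad^k\in SW$ for some $k$. By Corollary \ref{pos} and Lemma \ref{minors} we get $c_ka=L(ad^k)=0$, hence $a=0$.
\end{proof}

\subsection{The main Theorem}
We return to the notations of \S\ref{suni}.

\begin{theorem}[Procesi]\label{main}
Let $R$ be an $n$--CH algebra over a commutative ring $F$. In the commutative diagram
\[
\begin{CD}
\Free@>{i}>>M_n(A_{X,n})^{PGL(n)}@>>>M_n(A_{X,n})\\
@VVV@VVV@VVV\\
R@>{i_R}>>M_n(B)^{PGL(n)}@>>>M_n(B)
\end{CD}
\]
the horizontal arrows on the right are injective and the outer vertical arrows are surjective. If $F\supset\Q$, then $i$ and $i_R$ are isomorphisms, and the middle vertical arrow is surjective as well.
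\end{theorem}
\begin{proof}
The first four arrows mentioned are inclusions and quotient maps. Let $F\supset\Q$. It is enough to treat $i_R$, since $i$ is the case $I=0$ and the left square then gives the last claim. Let $t:R\to A$ be the trace $\sigma_1$.\smallskip

{\em $i_R$ is injective.}\quad We adjoin a variable to first order. Let $A':=A\oplus R\varepsilon$ be the commutative ring in which $R\varepsilon$, a copy of the $A$--module $R$, is an ideal of square zero. Let $R\oplus RxR$ be the algebra in which the bimodule $RxR:=R\otimes_AR$, with $x=1\otimes1$, is an ideal of square zero. On $R':=A'\otimes_A(R\oplus RxR)$ define an $A'$--linear map $t':R'\to A'$ by
\[
t'(r):=t(r),\qquad t'(r_1xr_2):=r_2r_1\varepsilon.
\]
It is a trace, because $t'(r\cdot r_1xr_2)=r_2rr_1\varepsilon=t'(r_1xr_2\cdot r)$.

We check that $\Phi_{n+1}=0$ for $t'$, with each argument in $R$ or in $RxR$. If $n$ of the arguments are in $R$, this follows from \eqref{psi} and Lemma \ref{polar}. Otherwise two of them are in $RxR$, and every term $t'_\pi$ vanishes: either they lie in the same cycle, whose product is $0$, or they give two factors in $R\varepsilon$.

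So Proposition \ref{pseudo} gives a realization $\rho:R'\to M_n(C)$ with $A'\subset C$. On $R$ it is a realization of $t$, hence it factors through $i_R$. If $i_R(r)=0$, then $\rho(r)=0$ and
\[
r\varepsilon=t'(rx)=\tr(\rho(r)\rho(x))=0.
\]
Thus $r=0$.\smallskip

{\em $i_R$ is surjective.}\quad Take $\rho=i_R$ in Lemma \ref{mean} and put $\delta:=\det(hg)=\theta(d)$. Over $B[g,h][\delta^{-1}]$ the matrices $g,h$ are invertible, and
\[
\eta_g(i_R(r))=g^{-1}i_R(r)g=\theta(\widehat1)^{-1}\theta(\widehat r).
\]
The entries of the matrices $i_R(r)$ generate $B$, so $\eta_g(B)\subset\theta(S)[\delta^{-1}]$. If $f\in M_n(B)$ is invariant, then by \eqref{inv} the matrix $g^{-1}fh^{-1}=\eta_g(f)\,\theta(\widehat1)^{-1}$ has its entries in $\theta(S)[\delta^{-1}]$. Clearing denominators we find $k$ and $M\in M_n(S)$ with
\[
\delta^kf=g\,\theta(M)\,h\qquad\text{in }M_n(B[g,h]).
\]
Apply $E$. By \eqref{ck} and Lemma \ref{mean} 2) we get $c_kf\in i_R(R)$, hence $f\in i_R(R)$.
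\end{proof}

\begin{remark}
The surjectivity of $i$ says that equivariant polynomial maps of matrices are generated by the coordinate matrices and by traces. Its injectivity says that all the relations among them follow from the Cayley--Hamilton identity. So the two fundamental theorems, in characteristic 0, have been proved along the way.
\end{remark}

\begin{remark}
In \cite{P20b} two further clauses are printed before the hypothesis $F\supset\Q$.

1)\quad The first is that $i$ is an isomorphism. There $\Free$ is identified from the start with $M_n(A_{X,n})^{PGL(n)}$, by the theorems of Donkin \cite{Do} and Zubkov \cite{Zu}, and with that convention $i$ is the identity. For $F\supset\Q$ we have proved this identification instead of assuming it. For other $F$ we do not reprove it.

2)\quad The second is that the middle vertical arrow is surjective. This amounts to the surjectivity of $i_R$, and Example \ref{nosur} shows that it is false for general $F$.
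\end{remark}

\section{Positive characteristic}\label{sthree}
For the closely related problem of realizing a determinant of a group, in the sense of Chenevier \cite{Ch}, over a larger ring, Luo \cite{Lu} has found a counterexample with $p=n=2$ by a machine computation on a group of order 32. The following examples can be checked by hand. The first uses the Frobenius map as a polynomial law on a module which is not flat, a known source of pathologies for divided powers, cf. \cite{Lun}.

\begin{example}[$i_R$ is not injective]
Let $F=\mathbb F_p$, $n=p+1$ and $A=F[\varepsilon]/(\varepsilon^2)$. The matrices $\diag(a,\dots,a,b)\in M_n(A)$ form an $n$--CH algebra $A\times A$ with norm $a^pb$. After any base change this norm depends only on the class of $a$ modulo $\varepsilon$. So it makes $R:=A/(\varepsilon)\times A$ an $n$--CH algebra, of dimension 3 over $F$. With $e:=(1,0)$ we have in $R$
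\[
\varepsilon\neq0,\qquad\varepsilon e=0,\qquad\sigma_1(\varepsilon)=\varepsilon,\qquad\sigma_p(e)=1.
\]
By the third formula $i_R(\varepsilon)$ is a scalar. By the second it kills the entries of $i_R(e)$, and by the fourth these entries generate the unit ideal. Hence $i_R(\varepsilon)=0$.
\end{example}

\begin{example}[$i_R$ is not surjective]\label{nosur}
Let $F=\mathbb F_3[\alpha,\beta]$, $n=4$, and let $R$ be the $4$--CH algebra with generators $X=\{x,y\}$ and relations
\[
\alpha x=\beta y,\qquad\sigma_3(y)=1.
\]
Denote still by $x,y$ their images in $M_4(B)$. The entries of $y$ generate the unit ideal, say $\sum b_{kl}y_{kl}=1$. Put $z:=\beta\sum b_{kl}x_{kl}\in B$. Using the first relation twice,
\[
zy=\sum b_{kl}x_{kl}\,\alpha x=\sum b_{kl}\,\beta y_{kl}\,x=\beta x.
\]
Applying $\eta_g$ we get $(\eta_g(z)-z)y=0$, so $\eta_g(z)=z$ and the scalar matrix $z$ is invariant. The specialization $B\to\mathbb F_3[\alpha,\lambda]$ given by
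\[
\beta\mapsto\alpha\lambda,\qquad y\mapsto\diag(1,1,1,0),\qquad x\mapsto\diag(\lambda,\lambda,\lambda,0)
\]
sends $z$ to $\alpha\lambda^2$.

Now take any $f\in M_4(A_{X,4})^{PGL(4)}$ and evaluate it at $y=\diag(1,1,1,0)$, $x=\diag(\lambda_1,\lambda_2,\lambda_3,0)$. By equivariance under permutation matrices, its $(4,4)$ entry is a symmetric polynomial in the $\lambda_k$ with coefficients in $F$. When all $\lambda_k=\lambda$, the elementary symmetric functions become $0,0,\lambda^3$. So this entry specializes into $\mathbb F_3[\alpha,\alpha\lambda,\lambda^3]$, which does not contain $\alpha\lambda^2$. Thus $z$ is not in the image of the middle vertical arrow of Theorem \ref{main}, and in particular it is not in $i_R(R)$.
\end{example}

\end{document}
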